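\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm I}
\newcommand{\one}{\mathbf 1}
\newcommand{\hS}{\widehat S}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Ballistic transport forces determinism]{Ballistic Transport Forces Determinism for Quantum Walks with Time-Dependent Coins}
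\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a one-dimensional quantum walk whose coins form a stationary ergodic sequence in time can be ballistic only if this sequence is deterministic up to gauge. Thus unpredictable stationary noise makes the velocity vanish, however weak or strongly correlated it is. The only hypothesis is that the logarithm of the transmission parameter is integrable, and it cannot be dropped. This is the counterpart of Kotani's theorem for $\mathrm{SU}(2)$ cocycles, whose spectral problem is not self-adjoint. It follows from a uniqueness theorem: the asymptotic velocity, on any set of momenta of positive measure where it is nonzero, determines all future coins up to gauge. The determinism theorem extends to alternating two-state walks in every dimension. In contrast, Kotani's theorem on finite-valued sequences has no such counterpart: we construct ballistic walks with finitely many coins in which every finite string of coins occurs.
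\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum walk with a constant coin spreads linearly in time, and this is its basic advantage over a classical random walk. The effect rests on interference between paths of arbitrary length. It is therefore natural to ask how much order a sequence of coins must have for the velocity to remain positive. We answer this question for coins that vary in time in an arbitrary stationary way: each coin must be predictable from the earlier ones.

For coins that vary in \emph{space}, there is a well developed theory. Periodic walks without perfect reflectors are ballistic. Abdul-Rahman, Jackson, and Ong \cite{AJO}, whose work is our starting point, bounded their velocity from above by the harmonic mean of the transmission parameters and from below by a quantity exponentially small in the period. The distance between these bounds reflects the role of the phases and of the order of the coins. Criteria for zero velocity are given in \cite{AJS,CFV}. The general structural result is Kotani's theorem \cite{K84,S83}: an ergodic operator with absolutely continuous spectrum has deterministic coefficients. If the coefficients take finitely many values, they must even be periodic \cite{K89}. We refer to \cite{D} for a survey and to \cite{S05} for CMV matrices.

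Coins that vary in \emph{time} model fluctuating control parameters, and they are a standard model of decoherence. Ahlbrecht, Vogts, Werner, and Werner \cite{AVWW} and Joye \cite{J} proved diffusive limits for independent or Markov coins, under spectral assumptions on an averaged transition operator. See \cite{ACMSWW,HJ} for versions with spatial fluctuations. These methods give fine information, but they need the Markov structure. Aperiodic deterministic sequences were studied numerically in \cite{RMM}. We know of no earlier result that excludes ballistic transport for general stationary noise.

Our first main result, Theorem \ref{thm:det}, does so. If the velocity is positive, then the present coin is a measurable function of the past coins, up to a gauge factor. No mixing, Markov, or smallness assumption is made. For finitely many real coins with positive transmission, it follows that positive entropy implies zero velocity.

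Our second main result, Theorem \ref{thm:unique}, is the uniqueness statement behind this. The asymptotic velocity is a matrix-valued function of momentum. Its restriction to any set of positive measure on which it does not vanish determines the whole future coin sequence up to gauge.

The obstacle to the classical argument is the following. Kotani's proof uses that the contracting direction of the transfer matrices is a holomorphic Herglotz function, and so is determined by its boundary values on a set of positive measure. The extension to monotonic cocycles in \cite{AK} also rests on an invariant disc. In the temporal problem the cocycle takes values in $\mathrm{SU}(2)$ and there is no such disc. Its spectral problem is of focusing Ablowitz--Ladik type. Eigenvalues of focusing problems can fill two-dimensional regions \cite{KM}, as in a soliton gas \cite{ET}, and then holomorphy is lost. We replace it by an approximate mean value inequality. The main work is to show that the errors in this inequality are summable over all scales, although the ergodic theorem provides no rate.

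Theorem \ref{thm:example} shows where the analogy ends. There are ballistic walks with finitely many coins whose coin sequence is aperiodic and has full support. Hence neither the finite-valued theorem of \cite{K89} nor the support theorem of \cite{K85} holds in the temporal setting.

Section \ref{sec:results} contains the model and the statements. Section \ref{sec:Fourier} reduces the main theorems to two propositions, which are proved in Sections \ref{sec:boundary} and \ref{sec:interior}. Appendix \ref{sec:example} constructs the aperiodic examples.

\section{The model and main results}\label{sec:results}

\subsection{The time-dependent shift-coin setup}

Let $\mathcal H=\ell^2(\Z)\otimes\C^2$, let $Q$ be the position operator, and let
\[
S=T\otimes P_++T^{-1}\otimes P_-,\qquad T|j\rangle=|j+1\rangle,\quad P_+=\diag(1,0),\quad P_-=\diag(0,1).
\]
The coins form a stationary ergodic sequence
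\[
C_t=\begin{bmatrix}a_t&b_t\\-\overline{b_t}&\overline{a_t}\end{bmatrix}\in\mathrm{SU}(2),\qquad t\in\Z,
\]
and $\tau$ denotes the shift on the sequence space $\Omega$. At time $t$ the coin $C_t$ acts at every site, so the evolution is
\[
U(n)=SC_{n-1}\cdots SC_1\,SC_0 .
\]
Scalar phases do not affect the dynamics, so $\mathrm U(2)$ coins give nothing more. As in \cite{AJO}, we call $|a_t|$ the \emph{transmission parameter} and define the velocity by
\[
v(U)=\sup_{\psi\in D(Q),\ \|\psi\|=1}\ \limsup_{n\to\infty}\frac1n\|QU(n)\psi\|.
\]

We use the Fourier transform $\hat\psi(x)=(2\pi)^{-1/2}\sum_je^{ijx}\psi_j$, where $x\in\T=\R/2\pi\Z$. It turns $U(n)$ into multiplication by $A_n(x)$, where
\[
A_n(z)=\hS(z)C_{n-1}\cdots\hS(z)C_0,\qquad \hS(z)=e^{iz\sigma},\qquad\sigma=\diag(1,-1).
\]
These matrices are defined for all complex $z=x+iy$. We write
\[
\ell_n(z)=\log\|A_n(z)\|,\qquad L(z)=\lim_{n\to\infty}\frac1n\E\,\ell_n(z).
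\]

\begin{proposition}\label{prop:velocity}
There are a nonrandom function $\nu:\T\to[0,1]$ and a random traceless Hermitian matrix function $V(x)$ with $V(x)^2=\nu(x)^2\Id$ such that, almost surely,
\[
\frac1nU(n)^*QU(n)\psi\longrightarrow V\psi\qquad\text{for all }\psi\in D(Q).
\]
Here $V$ acts by multiplication in momentum space. Moreover,
\[
v(U)=\esssup_{x}\nu(x)\le\E|a_0|,\qquad \nu=\lim_{y\downarrow0}\frac{L(\,\cdot+iy)}{y}\quad\text{in }L^1(\T).
\]
\end{proposition}

The construction of $V$ is that of the degree of a cocycle in \cite{F,TdA}, with the derivative taken in the momentum. The arithmetic mean $\E|a_0|$ takes the place of the harmonic mean in \cite{AJO}.

\subsection{Determinism and uniqueness}

Our only hypothesis excludes perfect reflectors in a weak quantitative sense:
\begin{equation}\label{eq:log}
\E\log|a_0|>-\infty.
\end{equation}

\begin{theorem}\label{thm:det}
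Assume \eqref{eq:log}. If $v(U)>0$, then $b_0/a_0$ is almost surely equal to a measurable function of $(C_t)_{t<0}$.
\end{theorem}

The ratio $b_0/a_0$ specifies $C_0$ up to a diagonal factor on the left. We call two sequences $(C_t)_{t\ge0}$ and $(\wt C_t)_{t\ge0}$ \emph{gauge equivalent} if there are diagonal matrices $D_t\in\mathrm{SU}(2)$ with $D_0=\Id$ and
\begin{equation}\label{eq:gauge}
\wt C_t=D_{t+1}C_tD_t^{-1},\qquad t\ge0.
\end{equation}
In that case $\wt U(n)=D_nU(n)$, and the two walks have the same position distributions for every initial state.

\begin{theorem}\label{thm:unique}
Assume \eqref{eq:log}. Let $(\wt C_t)$ have the same law as $(C_t)$, with an arbitrary joint law, and let $\wt V$ be its velocity matrix. Almost surely, the following holds: if
\[
V(x)=\wt V(x)\ne0
\]
on a set of positive Lebesgue measure, then $(C_t)_{t\ge0}$ and $(\wt C_t)_{t\ge0}$ are gauge equivalent.
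\end{theorem}

We add a few comments. Write $R(\phi)$ for the coin with $(a,b)=(\cos\phi,\sin\phi)$, and put $J=R(\pi/2)$.
\begin{enumerate}[(A)]\itemsep0.15cm
\item Let $C_t=R(\phi_t)$. If $\phi_t$ takes finitely many values in $(-\pi/2,\pi/2)$ and has positive entropy, then $v(U)=0$. The same holds if $(\phi_t)$ is an ergodic Gaussian sequence whose spectral density has an integrable logarithm. In both cases $\|QU(n)\psi\|=o(n)$ for all $\psi\in D(Q)$ and almost every individual realization of the noise.

\item The gauge factor is unavoidable. If $C_t=D_{t+1}CD_t^{-1}$ with a fixed coin $C$ and independent, identically distributed diagonal $D_t$, then the velocity is that of the constant coin $C$.

\item Hypothesis \eqref{eq:log} cannot be dropped. Since $SJS=J$, the three successive coins $C,\,J,\,C^{-1}J^{-1}$ produce the evolution $S$, whatever $C$ is. Concatenate such triples with independent random $C$, and choose the origin uniformly modulo $3$. The result is a nondeterministic ergodic sequence with velocity $1/3$.

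\item We obtain no rate in the estimate $o(n)$. We also do not treat coins that depend on both time and position.
\end{enumerate}

\subsection{Finitely many coins}

Determinism cannot be improved to periodicity. Let $\mathcal A$ be the set of the fourteen coins $R(k\pi/8)$, $k\in\Z$, that differ from $\pm J$. None of them is a perfect reflector.

\begin{theorem}\label{thm:example}
For every $\delta\in(0,1)$ there is a stationary ergodic sequence with values in $\mathcal A$ in which every finite word has positive probability and for which
\[
v(U)\ge\frac1{2\pi}\int_\T\nu(x)\,dx\ge1-\delta .
\]
\end{theorem}

\subsection{Split-step and higher-dimensional walks}

The half-shifts of a split-step walk have symbols $e^{\pm ix/2}\hS(x/2)$. One split step is therefore two shift-coin steps at momentum $x/2$. Theorem \ref{thm:det} applies to the interlaced coin sequence, made stationary by a random choice of parity.

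On $\ell^2(\Z^d)\otimes\C^2$, let $S_k$ and $Q_k$ be the shift and the position along the $k$-th axis. The \emph{alternating walk} applies $S_kC_t$ at time $t$, where $k\equiv t+1 \pmod d$.

\begin{corollary}\label{cor:d}
Assume \eqref{eq:log} and that $\tau^d$ is ergodic. If $b_0/a_0$ is not a measurable function of $(C_t)_{t<0}$, then the alternating walk almost surely satisfies $\|Q_kU(n)\psi\|=o(n)$ for all $k$ and all $\psi\in D(Q_k)$.
\end{corollary}

\section{The velocity matrix and complex momenta}\label{sec:Fourier}

For a random function $g$ that is $2\pi$-periodic in $x$, we write
\[
\langle g\rangle(y)=\E\int_0^{2\pi}g(x+iy)\,\frac{dx}{2\pi},
\]
and we omit $y$ for functions on the real axis. On traceless Hermitian matrices we have $\|X\|^2=\frac12\operatorname{Tr}X^2$, so the operator norm is Euclidean there.

\subsection{Proof of Proposition \ref{prop:velocity}}

For real $x$ put
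\[
\sigma_t(x)=A_{t+1}(x)^{-1}\sigma A_{t+1}(x),\qquad V_n(x)=\frac1n\sum_{t=0}^{n-1}\sigma_t(x).
\]
Induction on $n$ gives
\begin{equation}\label{eq:interaction}
A_n(x+\theta)=A_n(x)\,e^{i\theta\sigma_{n-1}(x)}\cdots e^{i\theta\sigma_0(x)},\qquad\theta\in\C.
\end{equation}
In particular $A_n^{-1}\partial_xA_n=inV_n$. Since $Q$ becomes $-i\partial_x$, we get $U(n)^*QU(n)=Q+nV_n$.

Fix $x$. The operator
\[
(\mathcal Kf)(\omega)=A_1(x,\omega)^{-1}f(\tau\omega)A_1(x,\omega)
\]
is unitary on matrix-valued $L^2(\Omega)$, and $\sigma_t=\mathcal K^t\sigma_0$. By von Neumann's theorem, $V_n(x)$ converges in $L^2$ to some $V(x)$ with $\mathcal KV=V$. The convergence also holds almost surely. This follows from Birkhoff's theorem for the function $g^{-1}\sigma_0g$ and the map $(\omega,g)\mapsto(\tau\omega,A_1g)$ of $\Omega\times\mathrm{SU}(2)$. The norm $\|V(x)\|$ is $\tau$-invariant, so it equals a constant $\nu(x)$. Fubini's theorem and bounded convergence now give the strong limit and the formula for $v(U)$.

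Von Neumann's theorem gives the same limit for $\mathcal K^{-1}$. For $t\ge1$, the matrix $\mathcal K^{-t}\sigma_0$ depends only on $C_{-t},\dots,C_{-1}$. Hence
\begin{equation}\label{eq:past}
V(x)\text{ is a measurable function of }(C_t)_{t<0}.
\end{equation}
Next, $\|\sigma_{t-1}+\sigma_t\|=\|\sigma+C_t^{-1}\sigma C_t\|=2|a_t|$. Averaging over $t$ yields $\nu\le\E|a_0|$.

The functions $\ell_n$ are continuous, subharmonic, and $2\pi$-periodic in $x$. For $y\ge0$, \eqref{eq:interaction} gives
\begin{equation}\label{eq:normal}
0\le\ell_n(x+iy)\le ny,\qquad \lim_{y\downarrow0}\frac{\ell_n(x+iy)}{ny}=\|V_n(x)\|.
\end{equation}
Put $\Lambda_n(y)=\langle\ell_n\rangle(y)/(ny)\in[0,1]$. The function $\langle\ell_n\rangle$ is convex and vanishes at $0$, and $\ell_n$ is subadditive. Therefore
\begin{equation}\label{eq:monotone}
\Lambda_n\text{ is nondecreasing in }y,\qquad\Lambda_{2n}\le\Lambda_n,\qquad\Lambda_n(0+)=\langle\|V_n\|\rangle\longrightarrow\langle\nu\rangle .
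\end{equation}
It follows that $\Lambda_n(y)\ge\langle\nu\rangle$, and so $\langle L\rangle(y)/y\ge\langle\nu\rangle$. On the other hand, $L\le\E\ell_n/n$ and \eqref{eq:normal} give $\limsup_{y\downarrow0}L(x+iy)/y\le\nu(x)$ for every $x$. As $0\le L/y\le1$, these two facts imply convergence in $L^1$.\qed

\subsection{The overlap of two evolutions}

For $A,B\in\mathrm{SL}(2,\C)$ define
\[
w(A,B)=\log\frac{\|A\|\,\|B\|}{\|BA^{-1}\|}\ \ge0 .
\]
This is a Gromov product in hyperbolic three-space. Let $s(A)$ be the direction most contracted by $A$, chosen arbitrarily if $\|A\|=1$. Let $\delta(p,q)=|\det(p,q)|/(\|p\|\|q\|)$ be the chordal metric on directions.

\begin{lemma}\label{lem:geometry}
We have $\|Ap\|\ge\|A\|\,\delta(p,s(A))\|p\|$ and, with absolute constants,
\begin{equation}\label{eq:visual}
e^{-w(A,B)}\asymp\delta(s(A),s(B))+\|A\|^{-2}+\|B\|^{-2}.
\end{equation}
In particular, $e^{-w}$ satisfies the triangle inequality up to an absolute factor.
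\end{lemma}

\begin{proof}
The first claim follows from the singular value decomposition. Put $\delta=\delta(s(A),s(B))$. In the singular bases of $A$ and $B$, the entries of $BA^{-1}/(\|A\|\|B\|)$ have moduli
\[
\delta,\qquad\delta\|A\|^{-2}\|B\|^{-2},\qquad\sqrt{1-\delta^2}\,\|A\|^{-2},\qquad\sqrt{1-\delta^2}\,\|B\|^{-2}.
\]
This gives \eqref{eq:visual}, whose right side satisfies the triangle inequality.
\end{proof}

From now on $(C_t)$ and $(\wt C_t)$ have the same law and are defined on a common probability space. A tilde marks objects built from the second sequence. On the upper half-plane $\C_+$ set
\[
u_n=\log\|\wt A_nA_n^{-1}\|,\qquad w_n=w(A_n,\wt A_n)=\ell_n+\wt\ell_n-u_n .
\]
Then $u_n$ is subharmonic, and both $u_n$ and $w_n$ lie in $[0,2ny]$.

\begin{proposition}\label{prop:boundary}
Let $\mathcal E$ be an event such that $w_n/n\to0$ almost everywhere on $\mathcal E\times\C_+$. Then $\{V=\wt V\ne0\}$ has measure zero in $\mathcal E\times\T$.
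\end{proposition}

\begin{proposition}\label{prop:interior}
Assume \eqref{eq:log}, and let $\mathcal E$ be the event that $(C_t)_{t\ge0}$ and $(\wt C_t)_{t\ge0}$ are not gauge equivalent. Then $w_n/n\to0$ almost everywhere on $\mathcal E\times\C_+$.
\end{proposition}

\subsection{Proofs of Theorems \ref{thm:det} and \ref{thm:unique} and of Corollary \ref{cor:d}}

Theorem \ref{thm:unique} is the combination of the two propositions.

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let the two sequences agree for $t<0$, and let their futures be conditionally independent given this common past. By \eqref{eq:past} and Fubini's theorem, almost surely $V=\wt V$ almost everywhere. If $v(U)>0$, then $\nu>0$ on a set of positive measure. Theorem \ref{thm:unique} gives $\wt C_0=D_1C_0$, so $\wt b_0/\wt a_0=b_0/a_0$ almost surely. These two ratios are conditionally independent with the same conditional law. That law must be a point mass.
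\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:d}]
After moving the origin of time and relabeling the axes, we may take $k=d$. Fix the transverse momenta $x_1,\dots,x_{d-1}$. At times divisible by $d$ we obtain a one-dimensional walk with the ergodic coins $\mathsf C_t=\mathsf C_0\circ\tau^{dt}$, where
\[
\mathsf C_0=C_{d-1}\hS(x_{d-1})\cdots C_1\hS(x_1)C_0 .
\]
In the $(1,1)$ entry of $\mathsf C_0$, the coefficient of $e^{i(x_1+\dots+x_{d-1})}$ is $a_0\cdots a_{d-1}$. By Jensen's formula in each variable, $\mathsf C_0$ satisfies \eqref{eq:log} for almost all transverse momenta.

By Fubini's theorem and bounded convergence, it suffices to show that almost all of these walks have zero velocity. Suppose not, and use the coupling from the previous proof. By Theorem \ref{thm:unique}, almost surely $\wt{\mathsf C}_0\mathsf C_0^{-1}$ is diagonal for a set of transverse momenta of positive measure. Its $(2,1)$ entry is a trigonometric polynomial and so vanishes identically. The coefficient of $e^{-2i(x_1+\dots+x_{d-1})}$ in this entry has modulus
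\[
|(\wt C_0C_0^{-1})_{21}|\prod_{t=1}^{d-1}|a_t\wt a_t| .
\]
Thus $\wt C_0C_0^{-1}$ is diagonal. As before, $b_0/a_0$ is then a function of the past, contrary to the assumption.
\end{proof}

\section{From the real axis to the upper half-plane}\label{sec:boundary}

This section proves Proposition \ref{prop:boundary}. We assume that $\{V=\wt V\ne0\}$ has positive measure in $\mathcal E\times\T$ and derive a contradiction.

The model is the Lusin--Privalov uniqueness theorem, see \cite{Koosis}. Equality of the velocities makes $w_n$ large close to the real axis when $ny$ is large. We carry this information up to a fixed height. The time $n$ has to change with the height, and we must control the cost of infinitely many such changes. The two lemmas that do so are stated first and proved in Section \ref{sec:lemmas}.

\subsection{The sawtooth region and two lemmas}

Choose $V_*\ne0$ in the support of the distribution of $V$ on the above set. Put
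\[
\nu_*=\|V_*\|,\qquad\varepsilon=c_0\nu_*,\qquad\gamma=\varepsilon\nu_*/8,
\]
where $c_0\le1/4$ is a small absolute constant fixed in Lemma \ref{lem:cone}. \emph{In this section, $K$ denotes constants that depend only on $\nu_*$.}

On $\mathcal E$, let $F$ be the set of $x\in\R$ such that $V_n(x)$ and $\wt V_n(x)$ converge to the same limit and
\[
\|V_n(x)-V_*\|\le\varepsilon,\qquad\|\wt V_n(x)-V_*\|\le\varepsilon\qquad\text{for all }n\ge N_0 .
\]
Outside $\mathcal E$, let $F=\varnothing$. Fix $N_0$ so large that $\rho:=\langle\one_F\rangle>0$. Let $h$ be the Poisson integral of $\one_F$. For a small $Y\le\varepsilon/(2N_0)$, chosen below, define
\[
\Gamma=\{z=x+iy:\ 0<y<Y,\ h(z)>1/2\}.
\]
Seen from $z$, the complement of $[x-y,x+y]$ has harmonic measure $1/2$, and the complement of $[x-2y,x+2y]$ has harmonic measure less than $0.3$. The Poisson kernel is at most $1/(\pi y)$. Hence, for $z\in\Gamma$,
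\begin{equation}\label{eq:sawtooth}
F\cap[x-y,x+y]\ne\varnothing,\qquad|F\cap[x-2y,x+2y]|\ge y/2 .
\end{equation}

For $0<y<Y$, let $l(y)$ be the power of two with $\varepsilon/2<y\,l(y)\le\varepsilon$. Then $l(y)\ge N_0$. Let $M\ge2$ be a power of two, which will tend to infinity at the end, and put
\[
n(y)=M\,l(y),\qquad\xi=\gamma M/2 .
\]
We divide time into blocks of length $l=l(y)$, with averages
\[
X_m(z)=\frac1l\sum_{t=ml}^{(m+1)l-1}\sigma_t(x),\qquad m\ge0 .
\]
Let $j(z)$ be the least $m\ge1$ such that $\|X_m-X_0\|>\varepsilon$, or $\|\wt X_m-\wt X_0\|>\varepsilon$, or $m\ge1/y$. Finally, let $\D_z=\{\zeta:|\zeta-z|\le y/2\}$, and let $e_1,e_2$ be an orthonormal eigenbasis of $V_*$ with $V_*e_1=\nu_*e_1$.

Up to block $j(z)$, there is a holomorphic contracting direction.

\begin{lemma}\label{lem:cone}
Let $c_0$ be sufficiently small. For each $z\in\Gamma$ there is a function $f_z$, holomorphic near $\D_z$ and bounded by $1$ on $\D_z$, such that $p_z=e_1+f_ze_2$ satisfies
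\[
\|A_n(\zeta)p_z(\zeta)\|\le Ke^{-\gamma n/l(y)}\qquad\text{for }\zeta\in\D_z,\quad0\le n\le j(z)l(y).
\]
The same holds for the second sequence, with $\wt f_z$ and $\wt p_z$.
\end{lemma}

Two further quantities enter the errors. The first is the defect in the mean value property,
\[
\mathcal R(z)=\avg_{\D_z}(\ell_n+\wt\ell_n)-(\ell_n+\wt\ell_n)(z)\ \ge0,\qquad n=n(\Im z),
\]
where $\avg$ is the area mean. The second is the set $\mathcal B$ of those $z\in\Gamma$ for which
\[
\min\{w(A_r(z),A_{2r}(z)),\ w(\wt A_r(z),\wt A_{2r}(z))\}<\xi\qquad\text{for }r=n(y)\text{ or }r=n(y)/2 .
\]
We sum errors over all scales with the functional
\[
\mathcal I(g)=\int_0^Y\langle g\rangle(y)\,\frac{dy}{y}.
\]

\begin{lemma}\label{lem:errors}
For every $\eta\in(0,1/2)$, one can choose $Y$ so that, for all $M$ and all integers $m\ge1$,
\[
\text{\rm(a)}\ \ \mathcal I(\one_{\{j\le m\}})\le K\eta m,\qquad
\text{\rm(b)}\ \ \mathcal I(\mathcal R)\le K\eta M,\qquad
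\text{\rm(c)}\ \ \mathcal I(\one_{\mathcal B})\le K\eta .
\]
\end{lemma}

\subsection{An almost superharmonic function}

For $z\in\Gamma$ and $\zeta\in\D_z$, define
\[
W_z(\zeta)=\begin{cases}
\min\Bigl\{\xi,\ \log\dfrac{2}{|f_z(\zeta)-\wt f_z(\zeta)|}\Bigr\},&j(z)\ge M,\\[0.35cm]
\min\{\xi,\ w_{n(y)}(\zeta)\},&j(z)<M .
\end{cases}
\]
Here $y=\Im z$, and $0\le W_z\le\xi$. Put $W(z)=W_z(z)$ on $\Gamma$ and $W=0$ elsewhere. We need three properties.

First,
\begin{equation}\label{eq:compare}
|W_z(\zeta)-\min\{\xi,w_{n(y)}(\zeta)\}|\le K .
\end{equation}
Only the case $j(z)\ge M$ needs proof. With $n=n(y)$, Lemma \ref{lem:cone} gives $\|A_np_z\|\le Ke^{-\gamma M}$. Hence $\|A_n\|^{-1}\le Ke^{-\gamma M}$, and Lemma \ref{lem:geometry} gives $\delta(p_z,s(A_n))\le Ke^{-2\gamma M}$. The same holds for the second sequence. Since $\delta(p_z,\wt p_z)\asymp|f_z-\wt f_z|$, formula \eqref{eq:visual} yields $e^{-w_n}+e^{-\xi}\asymp|f_z-\wt f_z|+e^{-\xi}$. This is \eqref{eq:compare}.

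Second,
\begin{equation}\label{eq:mean}
\avg_{\D_z}W_z\le W(z)+\mathcal R(z).
\end{equation}
If $j(z)\ge M$, then $W_z$ is superharmonic. Otherwise, subharmonicity of $u_n$ gives $\avg w_n\le w_n(z)+\mathcal R(z)$, and we apply Jensen's inequality to $\min\{\xi,\cdot\}$.

Third, we compare neighboring definitions. For a suitable $K$, the function
\[
G=K\one_\Gamma\bigl(\one_{\{j<M\}}+e^{-\gamma j/2}\bigr)+\xi\one_{\mathcal B}
\]
satisfies
\begin{equation}\label{eq:switch}
W(\zeta)\le W_z(\zeta)+G(z)+G(\zeta),\qquad z\in\Gamma,\ \zeta\in\D_z .
\end{equation}
This is trivial if $\zeta\notin\Gamma$ or $\zeta\in\mathcal B$. So let $\zeta\in\Gamma\setminus\mathcal B$ and put $j_0=\min\{j(z),j(\zeta)\}$.

\smallskip\noindent\underline{Case 1: $j_0\ge M$.}
Apply Lemma \ref{lem:cone} at both points, with $n$ the smaller of $j(z)l(\Im z)$ and $j(\zeta)l(\Im\zeta)$. Since $\det A_n=1$,
\[
|f_z(\zeta)-f_\zeta(\zeta)|=\bigl|\det\bigl(A_n(\zeta)p_z(\zeta),A_n(\zeta)p_\zeta(\zeta)\bigr)\bigr|\le Ke^{-\gamma j_0},
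\]
and likewise for $\wt f$. The map $d\mapsto\min\{\xi,\log(2/|d|)\}$ has Lipschitz constant at most $e^\xi$. Therefore
\[
|W(\zeta)-W_z(\zeta)|\le Ke^{\xi-\gamma j_0}\le Ke^{-\gamma j_0/2}.
\]

\smallskip\noindent\underline{Case 2: $j_0<M$.}
The times $n(\Im z)$ and $n(\Im\zeta)$ are either equal or form a pair $\{r,2r\}$ with $r\in\{n(\Im\zeta),n(\Im\zeta)/2\}$. As $\zeta\notin\mathcal B$, the approximate triangle inequality in Lemma \ref{lem:geometry} gives
\[
e^{-w_r(\zeta)}+e^{-\xi}\asymp e^{-w_{2r}(\zeta)}+e^{-\xi}.
\]
By \eqref{eq:compare}, $|W(\zeta)-W_z(\zeta)|\le K$. This proves \eqref{eq:switch}.

\smallskip
Lemma \ref{lem:errors}(a) gives $\mathcal I(e^{-\gamma j/2})\le K\eta\sum_mme^{-\gamma m/2}\le K\eta$. Together with the other bounds in that lemma, we obtain
\begin{equation}\label{eq:total}
\mathcal I(\mathcal R)+\mathcal I(G)\le K\eta M .
\end{equation}

\subsection{A walk on discs and the proof of Proposition \ref{prop:boundary}}

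Let $y_*>0$. Independently of the coins, choose $z_0=x_0+iy_0$ with $x_0$ and $\log y_0$ independent and uniform on $[0,2\pi)$ and $[\log y_*,\log2y_*]$. Given $z_k=x_k+iy_k$, choose $z_{k+1}$ uniformly in $\D_{z_k}$.

For each $k$, the point $x_k$ is uniform modulo $2\pi$ and independent of $y_k$ and of the coins. The sequence $\log y_k$ is a random walk whose increments are bounded, have a bounded density, and have negative mean. Thus $y_k\to0$, and the expected number of visits of $\log y_k$ to any unit interval is bounded by an absolute constant. Taking one more step shows that $\sum_k\PP(\log y_k\in\cdot)$ has a bounded density. Consequently,
\begin{equation}\label{eq:green}
\sum_{k\ge0}\E\,g(z_k)\le K\,\mathcal I(g)
\end{equation}
for every periodic $g\ge0$ that depends on the coins and vanishes for $y\ge Y$.

Let $\kappa$ be the first $k$ with $z_k\notin\Gamma$. By \eqref{eq:mean} and \eqref{eq:switch},
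\[
\E[W(z_{k+1})\one_{\{\kappa>k+1\}}]\le\E[W(z_k)\one_{\{\kappa>k\}}]+\E(\mathcal R\one_\Gamma+G)(z_k)+\E G(z_{k+1}).
\]
Summing and using \eqref{eq:total} and \eqref{eq:green}, we get
\begin{equation}\label{eq:super}
\E[W(z_k)\one_{\{\kappa>k\}}]\le\E W(z_0)+K_1\eta M\qquad\text{for all }k,
\end{equation}
where $K_1$ depends only on $\nu_*$. We now fix $\eta$ with $K_1\eta\le\gamma\rho/8$, and then fix $Y$ by Lemma \ref{lem:errors}.

Given the coins and $z_0$, both $1-h(z_k)$ and $y_k$ are nonnegative martingales. Doob's inequality gives
\[
\PP(\kappa=\infty)\ge\E(2h(z_0)-1)^+-2y_*/Y .
\]
Since $h(x+iy)\to\one_F(x)$ almost everywhere as $y\downarrow0$, the right side tends to $\rho$ as $y_*\downarrow0$. Fix $y_*<Y/2$ such that $\PP(\kappa=\infty)\ge\rho/2$. None of these choices depends on $M$.

Next we find the boundary values. Fix $M$ and $x\in F$, and let $y\downarrow0$ with $n=n(y)$. Then $M\varepsilon/2<ny\le M\varepsilon$. Split the product
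\[
A_n(x)^{-1}A_n(x+iy)=e^{-y\sigma_{n-1}}\cdots e^{-y\sigma_0}
\]
into $P$ parts of equal length, where $P$ is a fixed power of two. The average of $\sigma_t$ over each part tends to $V(x)$, so each part equals $\Id-(ny/P)V(x)+o(1)+O_M(P^{-2})$. Letting $P\to\infty$ afterwards, we find
\[
A_n(x+iy)=A_n(x)\bigl(e^{-nyV(x)}+o(1)\bigr).
\]
The same holds for $\wt A_n$, with the same matrix $V(x)$. Hence $u_n\to0$ and
\[
w_{n(y)}(x+iy)=2ny\|V(x)\|+o(1)\ge6\gamma M+o(1).
\]
So $w_{n(y)}(x+iy)\ge\xi$ for $x\in F$ and all small $y$. Because $x_k$ is uniform and $y_k\to0$, bounded convergence gives
\[
\PP\bigl(h(z_k)>1/2,\ x_k\notin F\bigr)\to0,\qquad\PP\bigl(x_k\in F,\ w_{n(y_k)}(z_k)<\xi\bigr)\to0 .
\]
For large $M$, \eqref{eq:compare} now shows that the lower limit of the left side of \eqref{eq:super} is at least $(\xi-K)\rho/2$.

Finally, $W(z_0)\le\one_{\mathcal E}\,w_{n(y_0)}(z_0)+K$. We conclude that
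\[
\E\bigl[\one_{\mathcal E}\,w_{n(y_0)}(z_0)\bigr]\ge\frac{\gamma\rho}{8}M-K
\]
for all large $M$. But $M\le n(y_0)\le M\varepsilon/y_*$ and $w_n/n\le2y$. By hypothesis and bounded convergence, the left side is $o(M)$. This contradiction proves the proposition.\qed

\subsection{Proofs of Lemmas \ref{lem:cone} and \ref{lem:errors}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
Write $l=l(y)$ and $j=j(z)$. Since $\|\partial_x\sigma_t\|\le2(t+1)$, we have $\|\partial_xV_l\|\le2l$. By \eqref{eq:sawtooth}, $\|X_0-V_*\|\le\varepsilon+2ly\le3\varepsilon$. Thus $\|X_m-V_*\|\le4\varepsilon$ for $m<j$.

For $\zeta\in\D_z$ put $\theta=\zeta-x$, so that $l|\theta|\le3\varepsilon/2$ and $l\Im\theta\ge\varepsilon/4$. Let
\[
B_m=e^{i\theta\sigma_{(m+1)l-1}}\cdots e^{i\theta\sigma_{ml}}.
\]
For $m<j$ we have, in the basis $e_1,e_2$ and with absolute constants,
\[
B_m^{-1}=\Id-i\theta lX_m+O(\varepsilon^2)=\diag(\lambda,\lambda^{-1})+O(\varepsilon^2),\qquad\lambda=e^{-i\theta l\nu_*}.
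\]
Here $|\lambda|\ge e^{2\gamma}$, while $\varepsilon^2=8c_0\gamma$. If $c_0$ is small, then $B_m^{-1}$ preserves the cone $\{p:|p_2|\le|p_1|\}$ and multiplies $|p_1|$ by at least $e^\gamma$ on it.

Let $p_z(\zeta)$ be the multiple of $B_0^{-1}\cdots B_{j-1}^{-1}e_1$ whose first coordinate is $1$. It is holomorphic in $\zeta$. For $0\le m\le j$, the vector $B_{m-1}\cdots B_0p_z$ lies in the cone, and its first coordinate has modulus at most $e^{-\gamma m}$. An incomplete block has norm at most $e^{3\varepsilon/2}$. The claim follows from \eqref{eq:interaction}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:errors}]
By \eqref{eq:monotone} and $V_n\to V$, there are a power of two $N$ and a number $Y_1>0$ with
\[
\Lambda_N(Y_1)\le\langle\nu\rangle+\eta,\qquad\langle\|V_N\|^2\rangle\le\langle\nu^2\rangle+\eta .
\]
Take $Y=\min\{\eta,\ \eta Y_1,\ \varepsilon/(2N),\ \varepsilon/(2N_0)\}$. Then $l(y)\ge N$ for $y<Y$.

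\smallskip\noindent\underline{Proof of (a).}
We use dyadic chaining. By stationarity and the parallelogram law,
\[
d_n:=\langle\|V_n-V_{2n}\|^2\rangle=\langle\|V_n\|^2\rangle-\langle\|V_{2n}\|^2\rangle .
\]
So the sum of $d_n$ over the powers of two $n\ge N$ is at most $\eta$.

Let $2^{p-1}\le m<2^p$. For $k\le m$, write $X_k-V_{2^pl}$ as a sum of $p$ terms. The term with index $q\in\{0,\dots,p-1\}$ is the average of $\sigma_t$ over a dyadic interval of length $2^ql$, minus the average over its parent. There are at most $2^{p-q}$ such terms, and each has mean square $d_{2^ql}$. By the Minkowski and Cauchy--Schwarz inequalities,
\[
\Bigl\langle\max_{k\le m}\|X_k-X_0\|^2\Bigr\rangle\le4\Bigl(\sum_{q<p}(2^{p-q}d_{2^ql})^{1/2}\Bigr)^2\le Km\sum_{q\ge0}2^{-q/2}d_{2^ql}.
\]
The function $l(y)$ takes each of its values on a set of $dy/y$-measure at most $\log2$. So the integral of the right side is at most $K\eta m$. Apply Chebyshev's inequality to both sequences. The remaining condition $m\ge1/y$ contributes at most $\log^+(mY)\le\eta m$. This proves (a).

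\smallskip\noindent\underline{A telescoping bound.}
Let $r=r(y)$ be either $n(y)$ or $n(y)/2$. Then $r\ge N$ and $r(y/4)=4r(y)$. For $\alpha>0$, consider $g(y)=\Lambda_{r(y)}(\alpha y)$. By \eqref{eq:monotone}, $g(y/4)\le g(y)$. If $\alpha\le1/\eta$, then $g$ takes values in $[\langle\nu\rangle,\langle\nu\rangle+\eta]$ on $(0,Y)$. In every case it takes values in $[0,1]$. The integral of $g(y)-g(y/4)$ therefore telescopes to give
\begin{equation}\label{eq:telescope}
\int_0^Y\bigl[\Lambda_r(\alpha y)-\Lambda_{4r}(\alpha y/4)\bigr]\frac{dy}y\le2\eta+2\cdot\one_{\{\alpha>1/\eta\}}.
\end{equation}
By \eqref{eq:monotone}, the integrand dominates both $\Lambda_r(\alpha y)-\Lambda_r(\alpha y/4)$ and $\Lambda_r(\alpha y)-\Lambda_{2r}(\alpha y)$.

\smallskip\noindent\underline{Proof of (b).}
Points of $\D_z$ have height at most $2y$, and their mean height is $y$. With $n=n(y)$, this gives
\[
\langle\mathcal R\rangle(y)\le2ny\,[\Lambda_n(2y)-\Lambda_n(y)].
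\]
Since $ny\le M$, (b) follows from \eqref{eq:telescope} with $\alpha=2$.

\smallskip\noindent\underline{Proof of (c).}
It suffices to treat the first sequence and one choice of $r$. We have
\[
w(A_r,A_{2r})=2\ell_r-\Theta,\qquad\Theta:=\ell_r+\log\|A_{2r}A_r^{-1}\|-\ell_{2r}\ge0 .
\]
Stationarity gives $\langle\Theta\rangle=2ry(\Lambda_r-\Lambda_{2r})$. By Markov's inequality and \eqref{eq:telescope},
\[
\mathcal I(\one_{\{\Theta>\gamma M\}})\le K\eta .
\]
If $\ell_r\ge\nu_*ry/2$, then $\ell_r\ge\gamma M$. If also $\Theta\le\gamma M$, then $w(A_r,A_{2r})\ge\xi$. It remains to bound the set $\Gamma\cap\{\ell_r<\nu_*ry/2\}$.

On $F$ we have $\|V_r\|\ge3\nu_*/4$. By \eqref{eq:sawtooth}, the indicator of the remaining set is at most $K\int_{-2}^2\Phi_\beta\,d\beta$, where
\[
\Phi_\beta(z)=\Bigl(\|V_r(x+\beta y)\|-\frac{\ell_r(z)}{ry}\Bigr)^+ .
\]
We show that $\mathcal I(\Phi_\beta)\le K\eta$ for $|\beta|\le2$.

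For a fixed integer $r$, the function $ry-\ell_r$ is superharmonic on $\C_+$ and lies between $0$ and $ry$. Its greatest harmonic minorant is thus a multiple of $y$. The Riesz decomposition, see \cite{AG}, reads
\[
\ell_r(z)=cy-\int_{\C_+}\log\Bigl|\frac{z-\bar\zeta}{z-\zeta}\Bigr|\,d\mu(\zeta),\qquad\mu=\frac1{2\pi}\Delta\ell_r .
\]
Write $q=\Im\zeta$. Divide by $y$ and let $y\downarrow0$. Fatou's lemma and \eqref{eq:normal} give
\[
r\|V_r(x')\|\le c-\int\frac{2q}{|x'-\zeta|^2}\,d\mu(\zeta)\qquad\text{for all }x'\in\R .
\]
Hence
\[
\Phi_\beta(z)\le\frac1r\int H(z,\zeta)\,d\mu(\zeta),\qquad
H(z,\zeta)=\Bigl(\frac1y\log\Bigl|\frac{z-\bar\zeta}{z-\zeta}\Bigr|-\frac{2q}{|x+\beta y-\zeta|^2}\Bigr)^+ .
\]
We claim that
\begin{equation}\label{eq:kernel}
\int_\R H(x+iy,\zeta)\,dx\le K\min\{q/y,\ y/q\}.
\end{equation}
For $q\le2y$, this holds because the logarithm has integral $2\pi\min\{y,q\}$. For $q\ge2y$, we use
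\[
\frac1y\log\Bigl|\frac{z-\bar\zeta}{z-\zeta}\Bigr|\le\frac{2q}{|z-\zeta|^2},\qquad|x+\beta y-\zeta|\le|z-\zeta|+3y\le\Bigl(1+\frac{6y}q\Bigr)|z-\zeta| .
\]
These give $H\le24y/|z-\zeta|^2$, and \eqref{eq:kernel} follows.

The measure $\E\,\mu([0,2\pi)\times dq)$ is the second derivative of the convex function $rq\Lambda_r(q)$. Comparing derivatives with secant slopes, its mass on $(q,2q]$ is at most $2r[\Lambda_r(4q)-\Lambda_r(q)]$. Since $\mu$ is periodic, \eqref{eq:kernel} gives
\[
\langle\Phi_\beta\rangle(y)\le K\sum_{m\in\Z}2^{-|m|}\bigl[\Lambda_r(2^{m+2}y)-\Lambda_r(2^my)\bigr].
\]
Now take $r=r(y)$ and apply \eqref{eq:telescope} with $\alpha=2^{m+2}$:
\[
\mathcal I(\Phi_\beta)\le K\sum_{m\in\Z}2^{-|m|}\bigl(\eta+\one_{\{2^{m+2}>1/\eta\}}\bigr)\le K\eta .\qedhere
\]
\end{proof}

\section{Uniqueness in the upper half-plane}\label{sec:interior}

Here we prove Proposition \ref{prop:interior}. The contracting direction need not be holomorphic, but it is approximated exponentially fast by rational functions of $e^{iz}$. That such approximation can replace analyticity in uniqueness theorems is an idea of Gonchar \cite{G}. We use a subharmonic form of it.

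\smallskip\noindent\underline{Step 1: A dichotomy.}
By Kingman's and Fubini's theorems, almost surely $\ell_n(z)/n$ and $\wt\ell_n(z)/n$ tend to $L(z)$ for almost every $z\in\C_+$. Fix such a realization in $\mathcal E$, for which the averages of $\log|a_t|$ and $\log|\wt a_t|$ also tend to $\E\log|a_0|$.

If $L(z)=0$, then $w_n(z)/n\to0$. Let $L(z)>0$. Since $w(A_n,A_{n+1})=\ell_n+\ell_{n+1}-y$, formula \eqref{eq:visual} shows that $s(A_n)$ converges, with error at most $e^{-2nL+o(n)}$. The same holds for $s(\wt A_n)$. If the two limits differ, then $w_n$ is bounded, by \eqref{eq:visual}. If they agree, then $w_n/n\to2L$. Thus, almost everywhere and in $L^1_{\rm loc}(\C_+)$,
\[
w_n/n\to\Psi,\qquad u_n/n\to u,\qquad\text{where}\quad u,\Psi\ge0,\quad u+\Psi=2L,\quad u\Psi=0 .
\]
We must show that $\Psi=0$.

\smallskip\noindent\underline{Step 2: $\Psi$ is subharmonic.}
The functions $L$ and $u$ are locally bounded and have nonnegative distributional Laplacians. By the Caccioppoli inequality they belong to $H^1_{\rm loc}$, and so does $\Psi$. The gradient of an $H^1_{\rm loc}$ function vanishes almost everywhere on its zero set. Hence $2\nabla L=\nabla\Psi$ almost everywhere on $\{\Psi>0\}$.

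Let $0\le\varphi\in C_c^\infty(\C_+)$, and put $\chi_s=\min\{1,\Psi/s\}$ for $s>0$. The nonnegative test function $\varphi\chi_s\in H^1$ vanishes on $\{\Psi=0\}$. Therefore
\[
0\ge2\int\nabla L\cdot\nabla(\varphi\chi_s)=\int\nabla\Psi\cdot\nabla(\varphi\chi_s)\ge\int\chi_s\nabla\Psi\cdot\nabla\varphi .
\]
Letting $s\downarrow0$ gives $\Delta\Psi\ge0$. In particular, the horizontal mean $\overline\Psi(y)=\int_0^{2\pi}\Psi(x+iy)\,dx/2\pi$ agrees almost everywhere with a convex function.

\smallskip\noindent\underline{Step 3: The behavior at infinity.}
Starting from $D_0=\Id$, define $D_{t+1}=\wt C_tD_tC_t^{-1}$ as in \eqref{eq:gauge}. On $\mathcal E$ there is a first $k\ge0$ for which $D_{k+1}$ is not diagonal. As $D_{k+1}\in\mathrm{SU}(2)$, its $(2,1)$ entry is nonzero. We have $\wt A_k=D_kA_k$, and so
\[
\wt A_{k+1}A_{k+1}^{-1}=\hS D_{k+1}\hS^{-1}.
\]
By induction, for $n>k$ the entries of $\wt A_nA_n^{-1}$ are Laurent polynomials in $e^{-iz}$ of degree at most $2(n-k)$. Only the $(2,1)$ entry attains this degree, and its leading coefficient has modulus
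\[
|(D_{k+1})_{21}|\prod_{t=k+1}^{n-1}|a_t\wt a_t| .
\]
Jensen's formula gives
\[
\int_0^{2\pi}u_n(x+iy)\frac{dx}{2\pi}\ge2(n-k)y+\log|(D_{k+1})_{21}|+\sum_{t=k+1}^{n-1}\log|a_t\wt a_t| .
\]
Divide by $n$, pass to the limit, and use $L\le y$. For almost every $y>0$, we obtain
\[
0\le\overline\Psi(y)\le\min\{2y,\ -2\,\E\log|a_0|\}.
\]
By \eqref{eq:log}, the convex function $\overline\Psi$ is bounded on $(0,\infty)$, hence nonincreasing. It is nonnegative and tends to $0$ as $y\downarrow0$. So it vanishes, and $\Psi=0$ almost everywhere.\qed

\appendix

\section{Aperiodic ballistic walks with finitely many coins}\label{sec:example}

We prove Theorem \ref{thm:example}. For a word $\mathbf w=(C_0,\dots,C_{n-1})$ over $\mathcal A$, put $A_{\mathbf w}=\hS C_{n-1}\cdots\hS C_0$. This is a function of $x\in\T$, and $\|\cdot\|_\infty$ denotes the supremum norm. The point is that any word can be undone almost exactly without using a perfect reflector. The commutator argument below goes back to Zassenhaus. Its use to produce nearly trivial words follows Thom \cite{Thom}.

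\begin{lemma}\label{lem:undo}
For every word $\mathbf w$ over $\mathcal A$ and every $\epsilon>0$, there are a word $\mathbf u$ over $\mathcal A$ containing $\mathbf w$ and a coin $H\in\mathcal A$ such that $\|HA_{\mathbf u}-\Id\|_\infty<\epsilon$.
\end{lemma}

\begin{proof}
Let $\mathcal G_0=\mathcal A\cup\{\pm J\}$, a cyclic group of order $16$. Let $\mathcal G$ be the group of functions generated by $\mathcal G_0$ and $\hS$. The elements $g_1=R(\pi/8)$ and $g_2=\hS g_1\hS^{-1}$ are at distance $2\sin(\pi/16)<0.4$ from $\Id$. They commute only at finitely many $x$. So any $g\in\mathcal G\setminus\{\pm\Id\}$ fails to commute with at least one of them, while
\[
\|gg_kg^{-1}g_k^{-1}-\Id\|_\infty\le0.8\,\|g-\Id\|_\infty,\qquad k=1,2 .
\]
Iterating from $g_1$, we find $g\in\mathcal G\setminus\mathcal G_0$ with $\|g-\Id\|_\infty<\epsilon$.

Since $\hS^{-1}=J\hS J^{-1}$, we may write $g=R_l\hS R_{l-1}\cdots\hS R_0$ with $R_k\in\mathcal G_0$ and $l\ge1$ minimal. Since $\hS J\hS=J$, minimality forces $R_1,\dots,R_{l-1}\in\mathcal A$. Conjugating $g$ by an element of $\mathcal G_0$, we can also arrange that $R_0$ and $J^{-1}R_l$ lie in $\mathcal A$. Indeed, this excludes at most four of the sixteen choices.

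By adding a first letter to $\mathbf w$, we may assume that $C_0=R(\pi/8)$. Then $A_{\mathbf w}^{-1}gA_{\mathbf w}=HA_{\mathbf u}$, where $H=C_0^{-1}J\in\mathcal A$ and
\[
\mathbf u=(C_0,\dots,C_{n-1},\ R_0,\dots,R_{l-1},\ J^{-1}R_l,\ C_{n-1}^{-1},\dots,C_1^{-1}).
\]
Conjugation preserves the distance to $\Id$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
List all words as $\mathbf w_0,\mathbf w_1,\dots$, and choose $\epsilon_k>0$ with $2\sum_k\epsilon_k\le\delta$. Let $\mathbf u_k$ and $H_k$ be given by Lemma \ref{lem:undo} for $\mathbf w_k$ and $\epsilon_k$. Define words $\mathbf b_k$, of length $p_k$, by
\[
\mathbf b_0=(\Id),\qquad\mathbf b_{k+1}=\mathbf b_k^{N_k}\,\mathbf u_k\,\mathbf b_k^* .
\]
Here $\mathbf b_k^*$ is $\mathbf b_k$ with its first letter $\Id$ replaced by $H_k$, and $N_k\ge2$ is so large that $p_{k+1}\le(1+\epsilon_k)N_kp_k$. By construction,
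\begin{equation}\label{eq:close}
\|A_{\mathbf b_{k+1}}-A_{\mathbf b_k}^{N_k+1}\|_\infty\le\epsilon_k .
\end{equation}
This is a rank-one cutting and stacking construction with spacers $\mathbf u_k\mathbf b_k^*$ and finite total measure, see \cite{Fe}. It defines a stationary ergodic sequence in which the probability of a word is its limiting frequency in $\mathbf b_k$. Since $\prod_k(1+\epsilon_k)<\infty$, every $\mathbf b_k$ has positive probability. Hence so does every word.

For $A\in\mathrm{SU}(2)$, let $\phi(A)=\arccos(\frac12\operatorname{Tr}A)$. This is the distance from $A$ to $\Id$ in the unit three-sphere, so $|\phi(A)-\phi(B)|\le\frac\pi2\|A-B\|$. Also $|\partial_x\phi(A_n)|\le n\|V_n\|$ almost everywhere. Put
\[
\beta_k=\frac1{2\pi p_k}\int_\T|\partial_x\phi(A_{\mathbf b_k})|\,dx\le1,\qquad\text{so that }\beta_0=1 .
\]
The total variation of $\phi(A_{\mathbf b_k}^{N_k+1})$ is $N_k+1$ times that of $\phi(A_{\mathbf b_k})$. Its cosine is a trigonometric polynomial of degree at most $(N_k+1)p_k$, so it has at most $2(N_k+1)p_k$ arcs of monotonicity. By \eqref{eq:close}, passing to $\phi(A_{\mathbf b_{k+1}})$ reduces the variation by at most $\pi\epsilon_k$ on each arc. Thus
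\[
p_{k+1}\beta_{k+1}\ge(N_k+1)p_k(\beta_k-\epsilon_k).
\]
It follows that $\beta_{k+1}\ge\beta_k-2\epsilon_k$, and $\beta_k\ge1-\delta$ for all $k$.

Fix $n$. Along the word $\mathbf b_k$, the sum $\sum_{t<p_k}\sigma_t$ differs by at most $2n$ in norm from the sum of its averages over all windows of length $n$. The norm of each average depends only on $x$ and on the letters in the window. Divide by $p_k$, integrate in $x$, and let $k\to\infty$. This gives
\[
\langle\|V_n\|\rangle\ge\liminf_k\beta_k\ge1-\delta .
\]
Letting $n\to\infty$ yields $\langle\nu\rangle\ge1-\delta$.
\end{proof}

\end{document}
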